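\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Ex}{\mathbf{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\EMV}{\textsf{$k$-EMV}}

\title{A Simple Additive Approximation Scheme for\\ Euclidean Metric Violation}
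\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-Euclidean Metric Violation problem (\EMV), we are given
dissimilarities $d_{ij}\ge 0$ between $n$ objects and look for points
$x_1,\dots,x_n\in\R^k$ minimizing the average of
$(d_{ij}-\norm{x_i-x_j})^2$. Anderson, Bakshi and Hopkins proved that additive
error $\eps\cdot\E_{i,j}d_{ij}^2$ can be achieved in time
$B^{O(k^2\log(k/\eps)/\eps^4)}\poly(n)$, where $B$ is the bit length of an
entry. Their proof analyzes correlation rounding of the Sherali--Adams
hierarchy.

We give a short, self-contained proof of their theorem that uses only sampling
and a linear program over single-point marginals. Some optimal embedding places
each point $j$ within distance $r_j=\E_i d_{ij}$ of the origin. If we sample
points with probability proportional to these radii, one variance computation
controls the error. The running time improves to
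$2^{O(k\log(k/\eps)/\eps^2)}\poly(n,B)$, and the algorithm can be made
deterministic.
\end{abstract}

\section{Introduction}

A \emph{low-dimensional embedding} represents each object in a dataset by a few
coordinates, chosen so that the distances between the resulting points reflect
how different the objects are. Such embeddings are a standard way to plot data
and to prepare it for further analysis. This paper concerns the least-squares
version of the task, called \textsf{$k$-Euclidean Metric Violation} (\EMV).
Statisticians know it as multidimensional scaling with the raw stress
objective, and have attacked it by local search since the
1960s~\cite{Kru64,Gut68,dL77}.

Worst-case guarantees came much later. The problem is NP-hard already on the
line~\cite{CD06}, where Dhamdhere~\cite{Dha04} gave an
$O(\log n)$-approximation. Anderson, Bakshi and Hopkins~\cite{ABH25} obtained
the first polynomial-time additive approximation scheme in every fixed
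dimension. The main obstacle is that the coordinates and the terms of the
objective are unbounded, whereas the usual approximation schemes for dense
constraint satisfaction problems (CSPs) need bounded payoffs. They overcome it
by extending global correlation rounding~\cite{BRS11} to variables of which
only an average second moment is controlled.

We show that an older and more elementary method is enough: guess the positions
of a small sample, and use them to linearize the objective~\cite{AKK99}. The
unbounded terms are handled by giving every point its own scale, which can be
read off the input.

\subsection{Results}

Throughout, $\E_i$ and $\E_{i,j}$ are uniform averages over $[n]$ and $[n]^2$.

\begin{problem}[Euclidean Metric Violation]
The input is a symmetric matrix $(d_{ij})_{i,j\in[n]}$ of non-negative
rationals with zero diagonal.\footnote{Symmetrizing an arbitrary non-negative
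matrix and erasing its diagonal shifts the objective by a constant and does not
increase $\E_{i,j}d_{ij}^2$, so such inputs are covered too.} The goal is to
find an embedding $x=(x_1,\dots,x_n)\in(\R^k)^n$ minimizing
\[
  \cost(x)=\E_{i,j}\bigl(d_{ij}-\norm{x_i-x_j}\bigr)^2 .
\]
We write $\OPT$ for the optimal value.
\end{problem}

\begin{theorem}[Additive Approximation Scheme for \EMV, see Theorem~\ref{thm:main}]
\label{thm:intro}
For $k\ge1$, $0<\eps<1$ and any instance with $B$-bit entries, an embedding in
$\R^k$ of cost at most
\[
  \OPT+\eps\cdot\E_{i,j}d_{ij}^2
\]
can be found with probability at least $0.99$ in time
$2^{O(k\log(k/\eps)/\eps^2)}\cdot\poly(n,B)$.
\end{theorem}

The main theorem of~\cite{ABH25} is the same statement with running time
$B^{O(k^2\log(k/\eps)/\eps^4)}\cdot\poly(n)$, so it follows from
Theorem~\ref{thm:intro}. (In both bounds $B\ge2$, and logarithms are taken to be
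at least $1$.) In our bound the degree of the polynomial in $n$ and $B$ is an
absolute constant. Appendix~\ref{app:det} removes the randomness.

Our main contribution is the proof. The argument in~\cite{ABH25} anchors the
embedding, discretizes it on a geometric grid, and solves a Sherali--Adams
relaxation. To round the relaxation, it splits each variable into a bulk and a
tail, and runs an entropy potential together with a variance potential. Finally
it invokes the solver of Guruswami and Sinop~\cite{GS12} to make the exponent of
$n$ constant. We need none of these steps. Our proof consists of three short
lemmas and a classical fact about the Euclidean norm, all proved below. Its only
black box is that linear programs can be solved in polynomial time. We do not
treat the two further problems studied in~\cite{ABH25}, weighted \EMV{} and
$\ell_p$ rank-one approximation.

\subsection{Related Work}

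\paragraph{Dense CSPs.}
Exhaustive sampling followed by a linear program is the method of Arora, Karger
and Karpinski~\cite{AKK99}, and Lemma~\ref{lem:lp} is a version of their
linearization step. Sampling in proportion to weighted degree comes from work on
metric cut problems~\cite{FK01,FKK04}. Of these, the scheme for metric bisection
by Fernandez de la Vega, Karpinski and Kenyon~\cite{FKK04} also linearizes, and
is the closest to ours in outline. See~\cite{FKKV05,DKM08} for other uses of
non-uniform sampling in weighted CSPs. In these works the domain is a fixed
finite set. Here the domain is unbounded, and $d$ need not be a metric or
satisfy a density condition. The idea of expanding the square and treating
$d_{ij}\norm{x_i-x_j}$ by a non-uniform sample is already in~\cite{ABH25}, with
probabilities proportional to $\E_j d_{ij}^2$.

\paragraph{Multidimensional Scaling and Metric Violation.}
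The inequality behind our discretization is de Leeuw's majorization of
stress~\cite{dL77}, which underlies the SMACOF heuristic. Demaine et
al.~\cite{DHKLU21} applied dense CSP algorithms to the related Kamada--Kawai
objective, at a cost exponential in the aspect ratio. Bakshi et
al.~\cite{BCHJL25} reduced that cost in exchange for a weaker guarantee. The
authors of~\cite{ABH25} have since proved a heavy-tailed pinning lemma and
applied it to low-rank approximation, again by rounding a
hierarchy~\cite{ABH26}. Fan~\cite{Fan26} and Bhore et al.~\cite{BDMN26} give
approximation schemes for minimizing the \emph{number} of violated distances,
an objective that does not control the squared error.

\section{Technical Overview}

\paragraph{Warmup: Linearization.}
Suppose an objective is an average of pairwise terms $c_{ij}(x_i,x_j)$. The
\emph{field} of a solution $x$ at $i$ is the function
$a\mapsto\E_j c_{ij}(a,x_j)$, which records what point $i$ would pay at each
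position $a$. If we know the fields of $x$ approximately, then a linear program
finds a solution almost as good as $x$ (Lemma~\ref{lem:lp}). When the terms are
bounded and the alphabet is small, we can estimate the fields from a
constant-size uniform sample, trying all values for the sampled variables.

In \EMV{} the terms are not bounded. For example, let $d_{1j}=\sqrt n$ for
$j\ne1$, and let all other dissimilarities be $1$. Then
$\E_{i,j}d_{ij}^2\approx3$, but a good embedding must put the first point at
distance about $\sqrt n$ from most others.

\paragraph{A Scale for Each Point.}
Let $r_i=\E_j d_{ij}$. In a centered optimal embedding, $x_i$ is the average
over $j$ of $d_{ij}$ times the unit vector pointing from $x_j$ to $x_i$. Hence
$\norm{x_i}\le r_i$ for \emph{every} $i$. So point $i$ can use a fixed grid in
the unit ball, scaled by $r_i$, as its alphabet (Lemma~\ref{lem:grid}). The size
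of this alphabet depends only on $k$ and $\eps$.

\paragraph{Sampling at the Same Scale.}
Up to terms that involve a single point, $\norm{a-b}$ equals
$-2\ip{\phi(a)}{\phi(b)}$ for a map $\phi$ into a Hilbert space with
$\norm{\phi(a)}^2=\norm a$ (Fact~\ref{fact:kernel}). The whole field at $i$ is
therefore encoded by one vector, $\E_j d_{ij}\phi(x_j)$, and no union bound over
positions is needed. We estimate this vector by sampling $j$ with probability
proportional to $r_j$. The second moment of the estimator then has a factor
$1/r_j$ from the reweighting and a factor $\norm{\phi(x_j)}^2\le r_j$ from the
vector. These cancel, and what remains is controlled by $\E_{i,j}d_{ij}^2$
(Lemma~\ref{lem:sample}). This cancellation is the main observation of the
paper.

\section{Preliminaries}

We write $\Ex$ for expectation over random choices, to distinguish it from the
averages $\E_i$. Randomized algorithms may draw from an explicitly given
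rational distribution. Put
\[
  M=\E_{i,j}d_{ij}^2,\qquad r_i=\E_j d_{ij},\qquad \bar r=\E_i r_i .
\]
By Cauchy--Schwarz, $\bar r^{\,2}\le\E_i r_i^2\le M$. We assume $\bar r>0$,
since otherwise $d=0$ and the zero embedding is optimal. For $a,b\in\R^k$ let
\[
  K(a,b)=\tfrac12\bigl(\norm a+\norm b-\norm{a-b}\bigr).
\]
The next fact is due to Schoenberg~\cite{Sch38}. We include the standard proof
by random hyperplanes.

\begin{fact}[Euclidean distance has negative type]
\label{fact:kernel}
There is a map $\phi$ from $\R^k$ to a real Hilbert space such that
$\ip{\phi(a)}{\phi(b)}=K(a,b)$ for all $a,b$. In particular,
$\norm{\phi(a)}^2=\norm a$.
\end{fact}

\begin{proof}
For $\alpha\in\R$, let $I_\alpha$ be the interval with endpoints $0$ and
$\alpha$. The length of $I_\alpha\cap I_\beta$ is
$\frac12(|\alpha|+|\beta|-|\alpha-\beta|)$. Let $\theta\in\R^k$ be a centered
spherical Gaussian, scaled so that $\Ex|\ip\theta a|=\norm a$ for all $a$. Then
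the expected length of $I_{\ip\theta a}\cap I_{\ip\theta b}$ is $K(a,b)$. So we
may take $\phi(a)$ to be the indicator of
$\{(\theta,t):t\in I_{\ip\theta a}\}$ in $L^2(\R^k\times\R)$, with the Gaussian
measure on $\theta$ and Lebesgue measure on $t$.
\end{proof}

The map $\phi$ appears only in the analysis. The algorithm evaluates $K$
directly.

\section{A Linearization Framework}

This section shows how to match the value of an unknown solution, given
estimates of its fields. It uses no geometry.

\begin{definition}[Pairwise objectives and fields]
\label{def:field}
A \emph{pairwise objective} on $\Sigma=\Sigma_1\times\dots\times\Sigma_n$ is a
function
\[
  F(x)=\E_i h_i(x_i)+\E_{i,j}c_{ij}(x_i,x_j),
\]
where $h_i:\Sigma_i\to\R$, $c_{ij}:\Sigma_i\times\Sigma_j\to\R$, and $c_{ii}=0$.
The \emph{field} of $x\in\Sigma$ at $i$ is the function
$f_i^x(a)=\E_j c_{ij}(a,x_j)$ on $\Sigma_i$.
\end{definition}

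\begin{lemma}[Approximate fields suffice]
\label{lem:lp}
Suppose the sets $\Sigma_i$ are finite, and we are given rational tables for
$h_i$, for $c_{ij}$, and for arbitrary functions $g_i:\Sigma_i\to\R$. In
deterministic polynomial time we can find $y\in\Sigma$ such that
\[
  F(y)\le F(x)+2\E_i\norm{f_i^x-g_i}_\infty\qquad\text{for every }x\in\Sigma .
\]
\end{lemma}

\begin{proof}
Let $p=(p_1,\dots,p_n)$, where $p_i$ is a probability vector on $\Sigma_i$, and
put $f_i^p(a)=\E_j\sum_b p_j(b)\,c_{ij}(a,b)$. Let $F(p)$ be the expected value
of $F(y)$ when the $y_i\sim p_i$ are independent. Since $c_{ii}=0$, we have
$F(p)=\E_i\ip{p_i}{h_i+f_i^p}$. Define
\[
  U(p)=\E_i\Bigl[\ip{p_i}{h_i+g_i}+\norm{f_i^p-g_i}_\infty\Bigr].
\]
As $|\ip{p_i}{f_i^p-g_i}|\le\norm{f_i^p-g_i}_\infty$, every $p$ satisfies
\begin{equation}\label{eq:sandwich}
  F(p)\le U(p)\le F(p)+2\E_i\norm{f_i^p-g_i}_\infty .
\end{equation}
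Because $f_i^p$ is linear in $p$, minimizing $U$ is a linear program: replace
the $i$-th norm by a variable $e_i$ subject to
$-e_i\le f_i^p(a)-g_i(a)\le e_i$ for all $a\in\Sigma_i$. Compute a minimizer
$p$ in polynomial time~\cite{Kha79}. Viewing $x$ as a tuple of point masses and
applying~\eqref{eq:sandwich} twice,
\[
  F(p)\le U(p)\le U(x)\le F(x)+2\E_i\norm{f_i^x-g_i}_\infty .
\]
Finally, $F(p)$ is affine in each $p_i$ separately. Replacing $p_1,\dots,p_n$ in
turn by the best point mass therefore gives $y\in\Sigma$ with $F(y)\le F(p)$.
\end{proof}

\section{Euclidean Metric Violation}

We first add a penalty that centers the embedding. Using
$\E_{i,j}\norm{x_i-x_j}^2=2\E_i\norm{x_i}^2-2\norm{\E_i x_i}^2$, define
\begin{equation}\label{eq:F}
  F(x):=\cost(x)+2\norm{\E_i x_i}^2
  =M+2\E_i\norm{x_i}^2-2\E_{i,j}d_{ij}\norm{x_i-x_j}.
\end{equation}
Then $\cost\le F$, with equality for centered embeddings. The last expression is
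continuous and tends to infinity with $x$, so $F$ attains its minimum. Since
$\cost$ is invariant under translation, that minimum is $\OPT$.

Substituting $\norm{a-b}=\norm a+\norm b-2K(a,b)$ in~\eqref{eq:F} shows that $F$
is the pairwise objective with
\begin{equation}\label{eq:tables}
  h_i(a)=M+2\norm a^2-4r_i\norm a,\qquad c_{ij}(a,b)=4\,d_{ij}\,K(a,b).
\end{equation}
From now on, $f_i^x$ denotes the field for this choice of $c_{ij}$.

\subsection{Estimating Fields by Sampling}

Let $\nu$ be the distribution on $[n]$ with $\nu_j=r_j/(n\bar r)$. Given indices
$j_1,\dots,j_s$ in its support and positions $b_1,\dots,b_s\in\R^k$ for them, we
estimate the field at $i$ by
\begin{equation}\label{eq:g}
  g_i(a)=\frac1s\sum_{t=1}^s\frac{c_{ij_t}(a,b_t)}{n\,\nu_{j_t}} .
\end{equation}
We bound its error by a variance computation, as in Maurey's empirical
method~\cite{Pis81}.

\begin{lemma}[A small sample estimates the fields]
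\label{lem:sample}
Fix an embedding $x$ with $\norm{x_j}\le r_j$ for all $j$. Draw $j_1,\dots,j_s$
independently from $\nu$, and set $b_t=x_{j_t}$. Then
\[
  \Ex\Bigl[\E_i\max_{\norm a\le r_i}|f_i^x(a)-g_i(a)|\Bigr]\le\frac{4M}{\sqrt s}.
\]
\end{lemma}

\begin{proof}
Fix $i$. With $\phi$ from Fact~\ref{fact:kernel}, let
\[
  v=\E_j d_{ij}\,\phi(x_j),\qquad
  V_t=\frac{d_{ij_t}\,\phi(x_{j_t})}{n\,\nu_{j_t}},\qquad
  \hat v=\frac1s\sum_{t=1}^sV_t .
\]
Then $f_i^x(a)-g_i(a)=4\ip{\phi(a)}{v-\hat v}$. For $\norm a\le r_i$, this is at
most $4\sqrt{r_i}\,\norm{v-\hat v}$ in absolute value.

The vectors $V_t$ are independent. They have mean $v$, because $\nu_j=0$ implies
$d_{ij}=0$. Using $\norm{\phi(x_j)}^2=\norm{x_j}\le r_j=n\nu_j\bar r$, we get
\begin{equation}\label{eq:var}
  \Ex\norm{v-\hat v}^2\le\frac1s\Ex\norm{V_1}^2
  =\frac1{sn}\sum_{j:\,\nu_j>0}d_{ij}^2\,\frac{\norm{x_j}}{n\nu_j}
  \le\frac{\bar r}{s}\,\E_j d_{ij}^2 .
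\end{equation}
Now take square roots and average over $i$. By Cauchy--Schwarz, the expectation
in the lemma is at most
\[
  4\sqrt{\frac{\bar r}{s}}\;\E_i\Bigl[\sqrt{r_i}\,\bigl(\E_j d_{ij}^2\bigr)^{1/2}\Bigr]
  \le4\sqrt{\frac{\bar r}{s}}\,\sqrt{\bar rM}\le\frac{4M}{\sqrt s}.\qedhere
\]
\end{proof}

\subsection{Algorithm and Analysis}

\begin{theorem}[Additive Approximation Scheme for \EMV]
\label{thm:main}
On an instance with $B$-bit entries, Algorithm~\ref{alg:main} runs in time
$2^{O(k\log(k/\eps)/\eps^2)}\cdot\poly(n,B)$. With probability at least $0.99$,
its output has cost at most $\OPT+\eps M$.
\end{theorem}

\begin{mdframed}
\begin{algorithm}[Sample and Linearize]\label{alg:main}\mbox{}
\begin{description}
\item[Input:] Dissimilarities $(d_{ij})$, a dimension $k$, and an accuracy
$0<\eps<1$.
\item[Operations:]\mbox{}
\begin{enumerate}
\item Set $m=\lceil\sqrt{8k/\eps}\,\rceil$ and $s=\lceil(1600/\eps)^2\rceil$.
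Give point $i$ the alphabet
\[
  \Sigma_i=\{\,r_i\,w/m\;:\;w\in\Z^k,\ \norm w\le m\,\}.
\]
\item Draw $j_1,\dots,j_s$ independently from $\nu$.
\item For every $(b_1,\dots,b_s)\in\Sigma_{j_1}\times\dots\times\Sigma_{j_s}$,
apply Lemma~\ref{lem:lp} to the tables~\eqref{eq:tables} and~\eqref{eq:g} to
obtain a candidate $y\in\Sigma=\Sigma_1\times\dots\times\Sigma_n$.
\end{enumerate}
\item[Output:] The candidate with the smallest value of $F$.
\end{description}
\end{algorithm}
\end{mdframed}

The tables contain square roots. The precision to which they are computed is
specified at the end of the proof.

\paragraph{Discretization.}
The vector $z$ in the next proof is the Guttman transform~\cite{Gut68} of an
optimum, and~\eqref{eq:major} is de Leeuw's majorization inequality~\cite{dL77}.

\begin{lemma}[The scaled grids contain a good embedding]
\label{lem:grid}
Some $x\in\Sigma$ has $F(x)\le\OPT+\eps M/4$.
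\end{lemma}

\begin{proof}
Let $x^*$ minimize $F$ over $(\R^k)^n$. Let $u_{ij}$ be the unit vector in the
direction of $x_i^*-x_j^*$, or $0$ if the two points coincide. Put
$z_i=\E_j d_{ij}u_{ij}$, so that $\norm{z_i}\le r_i$. Since $u_{ji}=-u_{ij}$,
every embedding $x$ satisfies
\[
  \E_{i,j}d_{ij}\norm{x_i-x_j}\ge\E_{i,j}d_{ij}\ip{u_{ij}}{x_i-x_j}
  =2\E_i\ip{z_i}{x_i},
\]
with equality at $x=x^*$. Substituting in~\eqref{eq:F} and completing the square,
\begin{equation}\label{eq:major}
  F(x)\le\bigl(M-2\E_i\norm{z_i}^2\bigr)+2\E_i\norm{x_i-z_i}^2 .
\end{equation}
Equality holds at $x^*$, so the term in parentheses is at most $F(x^*)=\OPT$.

Obtain $x_i$ by rounding each coordinate of $z_i$ toward zero to an integer
multiple of $r_i/m$. (If $r_i=0$, take $x_i=z_i=0$.) Then
$\norm{x_i}\le\norm{z_i}\le r_i$, so $x_i\in\Sigma_i$. Also
$\norm{x_i-z_i}^2\le kr_i^2/m^2\le\eps r_i^2/8$. The lemma follows
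from~\eqref{eq:major} and $\E_i r_i^2\le M$.
\end{proof}

\paragraph{Combining the three lemmas.}
It remains to add up the errors and count the guesses.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the tables are exact. Fix $x\in\Sigma$ from
Lemma~\ref{lem:grid}. It does not depend on the sample. Every $a\in\Sigma_i$ has
$\norm a\le r_i$, so Lemma~\ref{lem:sample} applies, and its bound is
$4M/\sqrt s\le\eps M/400$. By Markov's inequality, with probability at least
$0.99$ the guess $b_t=x_{j_t}$ gives
\begin{equation}\label{eq:good}
  \E_i\norm{f_i^x-g_i}_\infty\le\eps M/4,
\end{equation}
where the $i$-th norm is taken over $\Sigma_i$. The algorithm tries this guess.
Let $y$ be the resulting candidate and $\hat y$ the output. By
Lemma~\ref{lem:lp},
\begin{equation}\label{eq:final}
  \cost(\hat y)\le F(\hat y)\le F(y)\le F(x)+\eps M/2\le\OPT+3\eps M/4 .
\end{equation}

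\emph{Precision.} In fact the algorithm replaces each entry of $h_i$, $c_{ij}$
and $g_i$ by a rational within $\eta=\eps M/32$ of it, keeping $c_{ii}=0$. It
uses these tables both in Lemma~\ref{lem:lp} and to compare candidates. This
changes every value of $F$, and every norm $\norm{f_i^x-g_i}_\infty$, by at most
$2\eta$. The bound in~\eqref{eq:final} thus grows by at most $2\eta$ at
$\hat y$, $2\eta$ at $x$, and $4\eta$ for the fields. The total is
$8\eta=\eps M/4$, so $\cost(\hat y)\le\OPT+\eps M$.

\emph{Running time.} Each alphabet has at most
$q=(2m+1)^k=2^{O(k\log(k/\eps))}$ elements, so there are at most $q^s$ guesses.
The rationals $M$, $r_i$, $\nu_j$, $\eta$ and the grid points have bit length
$\poly(n,B,q,s)$. Hence each guess takes time $\poly(n,B,q,s)$, including the
computation of the tables. As $s=O(1/\eps^2)$, the total is
$2^{O(k\log(k/\eps)/\eps^2)}\cdot\poly(n,B)$.
\end{proof}

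\appendix

\section{Euclidean Metric Violation without Randomness}
\label{app:det}

Lemma~\ref{lem:sample} uses only second moments, so two-point
sampling~\cite{CG89} derandomizes the algorithm.

\begin{corollary}[Deterministic Scheme for \EMV]
An embedding of cost at most $\OPT+\eps M$ can be found deterministically in
time $2^{O(k\log(k/\eps)/\eps^2)}\cdot\poly(n,B)$.
\end{corollary}

\begin{proof}
By Bertrand's postulate, there is a prime $P$ between $\max(2n,s)$ and twice
that number. Since $\sum_j\lceil Pr_j/(2n\bar r)\rceil\le P/2+n\le P$, we can
construct a map $\tau:\Z_P\to[n]$ that takes each value $j$ at least
$Pr_j/(2n\bar r)$ times. Redefine $\nu_j=|\tau^{-1}(j)|/P$, also
in~\eqref{eq:g}. Then $r_j\le2n\nu_j\bar r$ for all $j$.

For uniform $(\alpha,\beta)\in\Z_P^2$, the indices $j_t=\tau(\alpha+t\beta)$,
$1\le t\le s$, are pairwise independent with law $\nu$. The first inequality
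in~\eqref{eq:var} needs only pairwise independence, and the last now loses a
factor of $2$. So Lemma~\ref{lem:sample} holds for this sample with the bound
$4\sqrt2\,M/\sqrt s\le\eps M/4$, and some pair $(\alpha,\beta)$
satisfies~\eqref{eq:good}. Run Step~3 of Algorithm~\ref{alg:main} for all $P^2$
pairs and output the best candidate. The rest of the proof of
Theorem~\ref{thm:main} is unchanged.
\end{proof}

\end{document}
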